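\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LH}{\mathcal{L}_H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Desingularization of steady helical Euler flows]{A short proof of desingularization for 3D steady Euler equations with helical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cao and Wan on steady helical Euler flows whose vorticity concentrates on a helix. The flows come from ground states of a semilinear elliptic problem in divergence form. Cutting a ground state at the level of its free boundary splits the energy into two parts. A mountain pass path that builds these parts one after the other gives both the connectedness of the vortex core and a sharp upper bound for the energy. One matching lower bound then determines the size, location and circulation of the core. The argument also shows that the diameter of the core is of exact order $\e$ when concentration takes place at the boundary.
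\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The velocity $\mathbf v$ and the pressure $P$ of an ideal fluid in steady motion in a domain $D\subset\R^3$ satisfy
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0\qquad\text{in } D.
\end{equation}
We are concerned with solutions that are invariant under screw motions. Fix $k>0$ and set
\[
H_\rho(x)=R_\rho x+(0,0,k\rho),\qquad R_\rho x=(x_1\cos\rho+x_2\sin\rho,\,-x_1\sin\rho+x_2\cos\rho,\,x_3).
\]
These motions are generated by the field $\zeta=(x_2,-x_1,k)$. A function $f$ is \emph{helical} if $f\circ H_\rho=f$ for all $\rho$, and a vector field $\mathbf v$ is helical if $\mathbf v\circ H_\rho=R_\rho\mathbf v$ for all $\rho$. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain, identified with $\Omega\times\{0\}$, and let $D=\bigcup_\rho H_\rho(\Omega)$. Functions on $\Omega$ are identified with their helical extensions to $D$. We write $\mathbf n$ for the outer unit normal of $\partial D$, and put $\nu=(n_1,n_2)$ on $\partial\Omega$ and $\nabla^\perp=(\partial_2,-\partial_1)$.

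We recall the standard reduction to two dimensions \cite{ET}. Define
\[
\LH\varphi=-\dv(K_H\nabla\varphi),\qquad
K_H(x)=\frac1{k^2+|x|^2}\begin{pmatrix}k^2+x_2^2&-x_1x_2\\-x_1x_2&k^2+x_1^2\end{pmatrix}.
\]
The eigenvalues of $K_H(x)$ are $1$ and $k^2/(k^2+|x|^2)$. For a stream function $\varphi\in C^2(\Omega)\cap C^1(\overline\Omega)$, let $w=\LH\varphi$ and $\mathbf v=k|\zeta|^{-2}\,\nabla\varphi\times\zeta$. Then $\mathbf v$ is helical, and direct computation gives
\begin{equation}\label{reduction}
\mathbf v\cdot\zeta=0,\quad \nabla\cdot\mathbf v=0,\quad \curl\mathbf v=\frac wk\,\zeta\quad\text{in }D,\qquad
\mathbf v\cdot\mathbf n=\nabla^\perp\varphi\cdot\nu\quad\text{on }\partial\Omega.
\end{equation}
It follows that $\curl\mathbf v\times\mathbf v=w\nabla\varphi$. Hence, if $w=F'(\varphi)$ for some $F\in C^2(\R)$, then \eqref{euler} holds with
\begin{equation}\label{pressure}
P=-\tfrac12|\mathbf v|^2-F(\varphi),
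\end{equation}
and $(w,\varphi)$ solves the steady vorticity equations
\begin{equation}\label{vort}
\nabla w\cdot\nabla^\perp\varphi=0,\qquad w=\LH\varphi\qquad\text{in }\Omega.
\end{equation}

The desingularization problem asks for solutions whose vorticity fills a thin tube around a curve. Its variational treatment by stream functions goes back to Fraenkel and Berger \cite{FB,BF} and Norbury \cite{No}. Sharp asymptotics were found by Smets and Van Schaftingen \cite{SV} for planar vortices, and by de Valeriola and Van Schaftingen \cite{DV} for vortex rings and lake vortices. Rotating helical filaments were constructed by reduction methods in \cite{DDMW,CW2}. For clusters of helices see \cite{GM,AMY}, and for the evolution problem see \cite{DLM}. Steady filaments in a general helical domain were obtained by Cao and Wan \cite{CW}, who adapted the method of \cite{DV} to the operator $\LH$.

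Our aim is to give a simpler proof of the two theorems of \cite{CW} (Theorems 1.2 and 1.5 of the arXiv version). Write $\kappa(w)=\int_\Omega w\,dx$ for the circulation. We say that a family of sets \emph{shrinks} to a set $M$ if the supremum of $\dist(\cdot,M)$ over them tends to $0$. The first result concerns an impermeable wall.

\begin{theorem}\label{thmA}
Let $k,m>0$ and $R=\max_{\overline\Omega}|x|$. For every $\e\in(0,1)$ there is a helical solution $(\mathbf v_\e,P_\e)\in C^1(D)$ of \eqref{euler} such that $\supp\curl\mathbf v_\e$ is a topological helical tube. The associated pair $(w_\e,\varphi_\e)$ solves \eqref{vort} with $\varphi_\e=0$ on $\partial\Omega$, and the following hold.
\begin{enumerate}
\item $\mathbf v_\e\cdot\mathbf n=0$ on $\partial D$.
\item $\supp w_\e$ is homeomorphic to a closed disc, and $R_1\e\le\diam(\supp w_\e)\le R_2\e$ with $R_1,R_2>0$ independent of $\e$.
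\item $\supp w_\e$ shrinks to $\{x\in\overline\Omega\mid |x|=R\}$ as $\e\to0$.
\item $\lim_{\e\to0}\kappa(w_\e)=2\pi km/\sqrt{k^2+R^2}$.
\end{enumerate}
\end{theorem}

The second result allows flux through the wall. Let $q\in C^2(\Omega)\cap C^1(\overline\Omega)$ be positive on $\overline\Omega$ with $\LH q=0$, and set
\[
Q=q^2\sqrt{\det K_H},\qquad Q_*=\min_{\overline\Omega}Q,\qquad M=\{x\in\overline\Omega\mid Q(x)=Q_*\}.
\]

\begin{theorem}\label{thmB}
Let $v_n$ be the helical function on $\partial D$ that equals $-\nabla^\perp q\cdot\nu$ on $\partial\Omega$. For every $\e\in(0,1)$ there is a helical solution $(\mathbf v_\e,P_\e)\in C^1(D)$ of \eqref{euler} such that $\supp\curl\mathbf v_\e$ is a topological helical tube. The associated pair $(w_\e,\varphi_\e)$ solves \eqref{vort}, and the following hold.
\begin{enumerate}
\item $\mathbf v_\e\cdot\mathbf n=v_n\ln\frac1\e$ on $\partial D$.
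\item $\supp w_\e$ is homeomorphic to a closed disc, and $R_1\e\le\diam(\supp w_\e)\le R_2\e$ with $R_1,R_2>0$ independent of $\e$. In particular $\ln\diam(\supp w_\e)/\ln\e\to1$.
\item $\supp w_\e$ shrinks to $M$ as $\e\to0$. Thus every sequence $\e_j\to0$ has a subsequence along which $\supp w_\e$ shrinks to a point $x^*\in M$.
\item Whenever $\supp w_\e$ shrinks to $x^*$, we have $\kappa(w_\e)\to2\pi q(x^*)\sqrt{\det K_H(x^*)}$.
\end{enumerate}
If $x^*$ is an isolated point of $M$, the family can be chosen so that $\supp w_\e$ shrinks to $x^*$ as $\e\to0$, without passing to a subsequence.
\end{theorem}

As in \cite{CW}, we fix any $p>1$ and obtain the flows from the problem
\begin{equation}\label{main}
\LH\varphi=\frac1{\e^2}\varphi_+^p\quad\text{in }\Omega,\qquad \varphi=-q\ln\frac1\e\quad\text{on }\partial\Omega.
\end{equation}
Statements (1)--(4) will be proved for every family of its ground states.

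\begin{remark}
In \cite{CW} the bound $\diam(\supp w_\e)\le R_2\e$ is proved only for $x^*\in\Omega$. At the boundary, and so always in Theorem \ref{thmA}, the bound obtained there is $\e^{1+o(1)}$. The same distinction occurs in \cite{DV}. Statement (2) removes it.
\end{remark}

\begin{remark}
In \cite{CW}, statement (3) is written as convergence to one minimum point $x^*$. The proof there shows that $Q\to Q_*$ on the vortex core. When $M$ has several points, this gives a limit point only along subsequences, and we read the statement in that sense. The last assertion of Theorem \ref{thmB} is additional. If $M$ has no isolated point, we do not claim that the whole family converges to a single point.
\end{remark}

Let us describe the proof. After division by $q$, the vortex core is a superlevel set $\{u>\lambda\}$, and the energy is the sum of a term depending on $\min\{u,\lambda\}$ and a term depending on $(u-\lambda)_+$. Lemma \ref{path} uses this to bound the mountain pass value. It replaces the Nehari manifold, the projection of test functions onto it, and the second variation argument for connectedness in \cite{CW}. We then compare upper and lower bounds for the energy \emph{at the same point of the core}, keeping the distance to the wall in both. The leading terms cancel, and the remaining inequality bounds the diameter from both sides. No rotation of the domain, separate bound on the core energy, summation over intermediate level sets, or distinction between interior and boundary points is needed.

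\begin{remark}
Several ingredients are borrowed. Dividing by $q$ and testing with truncations come from \cite{DV,SV}, and estimating the core through its capacity from \cite{BF,SV,DV}. Connectedness of least energy cores is classical \cite{FB,No}. Scaling two parts of a function independently is familiar from the theory of nodal solutions \cite{CCN}. The proof of \eqref{lowh} is a length--area argument \cite{Ah}. The proof of Proposition \ref{disc} is modelled on the treatment of the plasma problem in \cite{KS}.
\end{remark}

Section 2 sets up the variational problem and splits the energy. Section 3 studies the vortex core. Both theorems are deduced in Section 4.

\section{Variational problem}

Put
\[
\lambda=\ln\frac1\e,\qquad a=q^2K_H,\qquad b=q^{p+1},\qquad \sigma=\frac12-\frac1{p+1}.
\]
The matrix $a$ is Lipschitz and uniformly positive definite on $\overline\Omega$, and $\sqrt{\det a}=Q$. Since $\LH q=0$, the product rule gives $q\,\LH(qu)=-\dv(a\nabla u)$. Therefore $\varphi=q(u-\lambda)$ solves \eqref{main} if and only if
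\begin{equation}\label{eq}
-\dv(a\nabla u)=\frac b{\e^2}(u-\lambda)_+^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
On $H^1_0(\Omega)$ we use the norm $\|u\|^2=\int_\Omega a\nabla u\cdot\nabla u\,dx$ and the functional
\[
I_\e(u)=\frac12\|u\|^2-\frac1{(p+1)\e^2}\int_\Omega b\,(u-\lambda)_+^{p+1}dx.
\]
This is the functional of \cite{CW} evaluated at $qu$. Below, $C$ denotes large positive constants that depend only on $\Omega,k,q,p$.

\subsection{Existence of solutions}
Define
\[
c_\e=\inf\Big\{\max_{[0,1]}I_\e\circ\gamma\ \Big|\ \gamma\in C([0,1],H_0^1(\Omega)),\ \gamma(0)=0,\ I_\e(\gamma(1))<0\Big\}.
\]

\begin{proposition}\label{exist}
For every $\e\in(0,1)$ we have $c_\e>0$, and \eqref{eq} has a solution $u_\e\in C^2(\Omega)\cap C^1(\overline\Omega)$ with $I_\e(u_\e)=c_\e$.
\end{proposition}

\begin{proof}
The $C^1$ functional $I_\e$ vanishes at $0$, takes negative values, and satisfies $I_\e(u)\ge\frac12\|u\|^2-C\e^{-2}\|u\|^{p+1}$. Moreover $I_\e(u)-\frac1{p+1}\langle I_\e'(u),u\rangle\ge\sigma\|u\|^2$. So Palais--Smale sequences are bounded, and by Rellich's theorem they have convergent subsequences. Under these conditions the mountain pass theorem \cite{AR,Wi} states that $c_\e$ is a positive critical value. The right-hand side of \eqref{eq} lies in every $L^r$ with $r<\infty$, so the regularity follows from $L^r$ and Schauder estimates.
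\end{proof}

We call any such $u_\e$ a \emph{ground state}.

\subsection{Basic properties}
For $\psi\ge0$ in $H_0^1(\Omega)$ let
\[
J_\e(\psi)=\frac12\|\psi\|^2-\frac1{(p+1)\e^2}\int_\Omega b\,\psi^{p+1}dx.
\]

\begin{lemma}\label{path}
Let $h,\psi\in H_0^1(\Omega)$ satisfy $h\le\lambda$, $\psi\ge0$, $\psi\not\equiv0$, and $h=\lambda$ wherever $\psi>0$. Then $I_\e(h+t\psi)=\frac12\|h\|^2+J_\e(t\psi)$ for $t\ge0$, and
\begin{equation}\label{key}
c_\e\le\frac12\|h\|^2+\max_{t\ge0}J_\e(t\psi).
\end{equation}
\end{lemma}

\begin{proof}
At almost every point one of $\nabla h$, $\nabla\psi$ vanishes, and $(h+t\psi-\lambda)_+=t\psi$. This gives the identity. Now follow the segment from $0$ to $h$, on which $I_\e\le\frac12\|h\|^2$, and then the ray $h+t\psi$, on which $I_\e\to-\infty$. This path proves \eqref{key}.
\end{proof}

Fix a ground state $u_\e$ and write
\begin{gather*}
A_\e=\{u_\e>\lambda\},\qquad h_\e=\min\{u_\e,\lambda\},\qquad \psi_\e=(u_\e-\lambda)_+,\\
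\varphi_\e=q(u_\e-\lambda),\qquad w_\e=\e^{-2}(\varphi_\e)_+^p.
\end{gather*}
The vortex core $A_\e$ is open, and it is nonempty because $u_\e\not\equiv0$. Also $\supp w_\e=\overline{A_\e}\subset\Omega$. Testing \eqref{eq} with $h_\e$ and with $\psi_\e$ gives
\begin{equation}\label{test}
\|h_\e\|^2=\lambda\int_\Omega qw_\e\,dx,\qquad \|\psi_\e\|^2=\frac1{\e^2}\int_\Omega b\,\psi_\e^{p+1}dx.
\end{equation}
Hence, by the identity in Lemma \ref{path},
\begin{equation}\label{split}
c_\e=\frac12\|h_\e\|^2+\sigma\|\psi_\e\|^2.
\end{equation}

For $z\in\Omega$ we use the coordinates $y$ defined by $x=z+a(z)^{1/2}y$, and we let $\delta(z)$ be the minimum of $|y|$ on $\partial\Omega$. Note that $|y|$ is comparable to $|x-z|$ and that $\delta(z)\le C$. We have $dx=Q(z)\,dy$ and
\[
(1+C|y|)^{-1}a(z)\le a(x)\le(1+C|y|)\,a(z)\qquad\text{for }x\in\Omega.
\]
So every $h\in H_0^1(\Omega)$, extended by zero, satisfies
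\begin{equation}\label{freeze}
Q(z)\int_{\R^2}\frac{|\nabla_yh|^2}{1+C|y|}\,dy\le\|h\|^2\le Q(z)\int_{\R^2}(1+C|y|)|\nabla_yh|^2dy.
\end{equation}

\section{Asymptotic behavior of $u_\e$}

\subsection{Upper bound of $c_\e$}

\begin{proposition}\label{upper}
If $z\in\Omega$ and $\ell:=\ln(\delta(z)/\e)>0$, then
\begin{equation}\label{up}
c_\e\le\frac{\pi Q(z)\lambda^2}{\ell}+C\,\frac{\lambda^2}{\ell^2}+C.
\end{equation}
Consequently $\limsup_{\e\to0}c_\e/\lambda\le\pi Q_*$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{path} to
\[
h=\lambda\min\Big\{1,\ \frac1\ell\ln_+\frac{\delta(z)}{|y|}\Big\},\qquad \psi=\Big(1-\frac{|y|}\e\Big)_+.
\]
By \eqref{freeze},
\[
\|h\|^2\le2\pi Q(z)\frac{\lambda^2}{\ell^2}\int_\e^{\delta(z)}(1+Cr)\frac{dr}r\le2\pi Q(z)\frac{\lambda^2}{\ell^2}(\ell+C).
\]
Since $\|\psi\|^2\le C$ and $\e^{-2}\int b\psi^{p+1}dx\ge C^{-1}$, we have $\max_{t\geq0}J_\e(t\psi)\le C$. This proves \eqref{up}. For fixed $z$ we have $\ell/\lambda\to1$, so the last claim follows by taking the infimum over $z$.
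\end{proof}

\subsection{Connectedness and shape of the vortex core}

\begin{proposition}\label{conn}
For every $\e\in(0,1)$, the set $A_\e$ is connected.
\end{proposition}

\begin{proof}
Let $A'$ be a component of $A_\e$ and $\psi=\psi_\e\chi_{A'}\in H_0^1(\Omega)$. Testing \eqref{eq} with $\psi$ gives $\|\psi\|^2=\e^{-2}\int b\psi^{p+1}dx$, so $\max_{t\geq 0}J_\e(t\psi)=\sigma\|\psi\|^2$. Comparing \eqref{split} with \eqref{key} for the pair $(h_\e,\psi)$, we get $\|\psi_\e\|\le\|\psi\|$. But $\|\psi_\e\|^2=\|\psi\|^2+\|\psi_\e-\psi\|^2$. Hence $\psi=\psi_\e$ and $A'=A_\e$.
\end{proof}

The theorems concern the closure of $A_\e$, so we also need to control the free boundary. For this purpose only, we use the following theorem of Hartman and Wintner \cite{HW}.

\emph{Let $\phi\not\equiv0$ be a $C^2$ solution of $-\dv(K\nabla\phi)=V\phi$ in a planar domain, where $K$ is smooth, symmetric and positive definite, and $V$ is continuous. If $\phi$ and $\nabla\phi$ vanish at $x_0$, then $\phi(x_0+K(x_0)^{1/2}y)=Y(y)+o(|y|^n)$ for a nonzero homogeneous harmonic polynomial $Y$ of some degree $n\ge2$.}

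\begin{proposition}\label{disc}
For every $\e\in(0,1)$, the set $A_\e$ is the inside of a $C^2$ Jordan curve. In particular $\overline{A_\e}$ is homeomorphic to a closed disc.
\end{proposition}

\begin{proof}
Recall that $A_\e=\{\varphi_\e>0\}$, that $\LH\varphi_\e\ge0$, and that $\Omega$ is simply connected. By the minimum principle, if $\varphi_\e\ge0$ on a Jordan curve in $\Omega$, then $\varphi_\e\ge0$ inside it.

Suppose that $\varphi_\e$ and $\nabla\varphi_\e$ vanish at $x_0\in\Omega$. Apply the theorem above with $V=\e^{-2}(\varphi_\e)_+^{p-1}$. It gives four short segments issuing from $x_0$ on which, in cyclic order, $\varphi_\e$ has signs $+,-,+,-$. As $A_\e$ is open and connected, initial pieces of the two positive segments can be completed to a polygonal Jordan curve in $A_\e\cup\{x_0\}$. Near $x_0$ one of the negative segments lies inside this curve, a contradiction.

Thus the compact set $\{\varphi_\e=0\}\subset\Omega$ is a nonempty finite union of disjoint $C^2$ Jordan curves. By the strong minimum principle, $\varphi_\e>0$ inside any one of them. That inside is then a component of $A_\e$, hence all of $A_\e$.
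\end{proof}

\subsection{Diameter of the vortex core}
Take any $z\in A_\e$. In the coordinates $y$ centred at $z$, put
\[
\delta=\delta(z),\qquad d=\max_{\overline{A_\e}}|y|,\qquad \beta=\frac4{p-1}.
\]
Then $C^{-1}d\le\diam A_\e\le Cd$. We bound the two terms of \eqref{split} from below.

\begin{lemma}\label{lower}
For every $\e\in(0,1)$ and $z\in A_\e$,
\begin{align}
\|h_\e\|^2&\ge\frac{2\pi Q(z)\lambda^2}{\ln_+(\delta/d)+C},\label{lowh}\\
\|\psi_\e\|^2&\ge C^{-1}(\e/d)^\beta.\label{lowpsi}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{test} and the Sobolev inequality in the disc $\{|y|<d\}$, we have $\|\psi_\e\|^2\le C(d/\e)^2\|\psi_\e\|^{p+1}$. This is \eqref{lowpsi}.

Let $r_0=\min\{d,\delta\}$. Since $A_\e$ is connected, each circle $|y|=r_1<r_0$ contains a point where $h_\e=\lambda$. Since $\R^2\setminus\Omega$ is connected and unbounded, each circle $|y|=r_2>\delta$ contains a point where $h_\e=0$. Join these two points by an arc of the first circle, a radial segment, and an arc of the second circle. Averaging over the direction of the segment, we get for almost all $r_1,r_2$
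\[
\lambda\le\int_{|y|=r_1}|\nabla_yh_\e|+\frac1{2\pi}\int_{r_1<|y|<r_2}\frac{|\nabla_yh_\e|}{|y|}\,dy+\int_{|y|=r_2}|\nabla_yh_\e|.
\]
Now average over $r_1\in(r_0/2,r_0)$ and $r_2\in(\delta,2\delta)$. This yields
\[
\lambda\le\frac1{2\pi}\int_{\R^2}\frac{g(|y|)}{|y|}\,|\nabla_yh_\e|\,dy,
\]
where $g=1$ on $[r_0,\delta]$, $g=1+4\pi$ on $(r_0/2,r_0)\cup(\delta,2\delta)$, and $g=0$ elsewhere. By the Cauchy--Schwarz inequality and \eqref{freeze},
\[
\lambda^2\le\frac{\|h_\e\|^2}{2\pi Q(z)}\int_0^\infty g(r)^2(1+Cr)\frac{dr}r\le\frac{\|h_\e\|^2}{2\pi Q(z)}\Big(\ln\frac\delta{r_0}+C\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{size}
For every $\e\in(0,1)$ we have $C^{-1}\e\le\diam A_\e\le C\e$.
\end{proposition}

\begin{proof}
Put $s=\ln(d/\e)$ and $\ell=\ln(\delta/\e)$. We must show that $|s|\le C$.

Let $\e$ be small, say $\e<\e_0$. Then $c_\e\le C\lambda$ by Proposition \ref{upper}. So \eqref{split} and Lemma \ref{lower} give $\ell-s=\ln(\delta/d)\ge C^{-1}\lambda$ and $s\ge-C\ln\lambda$. Since also $\delta\le C$, it follows that $C^{-1}\lambda\le\ell\le C\lambda$. We may therefore apply \eqref{up} at the same point $z$. Together with \eqref{split} and Lemma \ref{lower}, this gives
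\[
\frac{\pi Q(z)\lambda^2}{\ell-s+C}+C^{-1}e^{-\beta s}\le c_\e\le\frac{\pi Q(z)\lambda^2}{\ell}+C.
\]
Since $\frac1{\ell-t}\ge\frac1\ell+\frac t{\ell^2}$ for $t<\ell$, we conclude that
\[
\mu s+C^{-1}e^{-\beta s}\le C,\qquad\text{where }\mu=\frac{\pi Q(z)\lambda^2}{\ell^2}\in[C^{-1},C].
\]
The left-hand side tends to $+\infty$ as $s\to\pm\infty$, uniformly in such $\mu$. Hence $|s|\le C$.

For $\e\in[\e_0,1)$ the upper bound on $d$ is trivial. In this range
\[
I_\e(u)\le\frac12\|u\|^2-\frac1{p+1}\int_\Omega b\,\Big(u-\ln\frac1{\e_0}\Big)_+^{p+1}dx,
\]
so a fixed ray shows that $c_\e\le C$. The lower bound then follows from \eqref{split} and \eqref{lowpsi}.
\end{proof}

\subsection{Asymptotic location of $A_\e$}

\begin{proposition}\label{loc}
As $\e\to0$, uniformly in $z\in A_\e$,
\[
Q(z)\to Q_*,\qquad \kappa(w_\e)-2\pi q(z)\sqrt{\det K_H(z)}\to0.
\]
\end{proposition}

\begin{proof}
Proposition \ref{size} gives $\ln_+(\delta/d)\le\lambda+C$. By \eqref{lowh}, \eqref{test}, \eqref{split} and Proposition \ref{upper},
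\[
\frac{2\pi Q(z)\lambda}{\lambda+C}\le\frac{\|h_\e\|^2}{\lambda}=\int_\Omega qw_\e\,dx\le\frac{2c_\e}\lambda\le2\pi Q_*+o(1).
\]
Since $Q(z)\ge Q_*$, this forces $Q(z)\to Q_*$ and $\int_\Omega qw_\e\,dx\to2\pi Q_*$. Finally $q=q(z)+O(\e)$ on $A_\e$, so $\kappa(w_\e)=2\pi Q(z)/q(z)+o(1)$.
\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmA}}

\subsection{Proof of Theorem \ref{thmB}}
The function $\varphi_\e\in C^2(\Omega)\cap C^1(\overline\Omega)$ solves \eqref{main}. Let $\mathbf v_\e=k|\zeta|^{-2}\nabla\varphi_\e\times\zeta$, and define $P_\e$ by \eqref{pressure} with $F(t)=t_+^{p+1}/((p+1)\e^2)$. This is a helical $C^1$ solution of \eqref{euler}, and \eqref{vort} holds.

On $\partial\Omega$ we have $\varphi_\e=-\lambda q$, and $\nabla^\perp\varphi_\e\cdot\nu$ is a tangential derivative. So \eqref{reduction} gives (1). By \eqref{reduction} again, $\supp\curl\mathbf v_\e=\bigcup_\rho H_\rho(\overline{A_\e})$, which is a helical tube by Proposition \ref{disc}. Statement (2) follows from Propositions \ref{disc} and \ref{size}. Statements (3) and (4) follow from Propositions \ref{size} and \ref{loc} and the compactness of $\overline\Omega$.

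For the last assertion we use the standard device of cutting off the nonlinearity. Let $B$ be an open disc centred at $x^*$ with $\overline B\cap M=\{x^*\}$. Replace $b$ by $b\chi_B$, and $w_\e$ by $\e^{-2}\chi_B(\varphi_\e)_+^p$, and allow constants to depend on $B$. The mountain pass solution still exists and lies in $C^1(\overline\Omega)$. A lower bound on $b$ was otherwise needed in only two places.
\begin{itemize}
\item Lemma \ref{path} now requires $\psi\not\equiv0$ in $B$. This holds in Proposition \ref{conn}, because $0<\|\psi\|^2=\e^{-2}\int_B b\psi^{p+1}dx$. In particular $A_\e$ is connected and meets $B$.
\item Proposition \ref{upper} now requires $\e^{-2}\int_Bb\psi^{p+1}dx\ge C^{-1}$. This holds for $z\in B\cap\Omega$, because $B$ is a disc. Note also that $\inf_{B\cap\Omega}Q=Q_*$.
\end{itemize}
Thus for small $\e$ the proofs of Propositions \ref{size} and \ref{loc} apply with $z\in A_\e\cap B$. They show that $A_\e$ shrinks to $x^*$, so $\overline{A_\e}\subset B$ for small $\e$. The cut-off then has no effect, and $u_\e$ solves \eqref{eq}. Proposition \ref{disc} applies too, since it uses only the equation and the connectedness of $A_\e$. For the remaining values of $\e$ we keep the ground states. \qed

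\subsection{Proof of Theorem \ref{thmA}}
Apply Theorem \ref{thmB} with $q\equiv m$. Then $v_n=0$ and $Q(x)=m^2k/\sqrt{k^2+|x|^2}$, so $M=\{x\in\overline\Omega\mid|x|=R\}$. At every point of $M$ we have $2\pi q\sqrt{\det K_H}=2\pi km/\sqrt{k^2+R^2}$, so the circulation converges along the whole family. Adding the constant $m\lambda$ to $\varphi_\e$ makes it vanish on $\partial\Omega$ and does not change the flow. \qed

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, New York, 1973.

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, \emph{J. Funct. Anal.} 14 (1973), 349--381.

\bibitem{AMY} A. Averkiou, M. Musso and F. Yu, Clustered vortex helices with compactly supported cross-sectional vorticity in the 3D Euler equations, arXiv:2604.09546.

\bibitem{BF} M. S. Berger and L. E. Fraenkel, Nonlinear desingularization in certain free-boundary problems, \emph{Comm. Math. Phys.} 77 (1980), 149--172.

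\bibitem{CW} D. Cao and J. Wan, Desingularization of 3D steady Euler equations with helical symmetry, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2206.00196.

\bibitem{CW2} D. Cao and J. Wan, Helical vortices with small cross-section for 3D incompressible Euler equation, \emph{J. Funct. Anal.} 284 (2023), 109836.

\bibitem{CCN} A. Castro, J. Cossio and J. M. Neuberger, A sign-changing solution for a superlinear Dirichlet problem, \emph{Rocky Mountain J. Math.} 27 (1997), 1041--1053.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling helices and the vortex filament conjecture in the incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2007.00606.

\bibitem{DV} S. de Valeriola and J. Van Schaftingen, Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem, \emph{Arch. Ration. Mech. Anal.} 210 (2013), 409--450.

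\bibitem{DLM} M. Donati, C. Lacave and E. Miot, Dynamics of helical vortex filaments in non viscous incompressible flows, arXiv:2403.00389.

\bibitem{ET} B. Ettinger and E. S. Titi, Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching, \emph{SIAM J. Math. Anal.} 41 (2009), 269--296.

\bibitem{FB} L. E. Fraenkel and M. S. Berger, A global theory of steady vortex rings in an ideal fluid, \emph{Acta Math.} 132 (1974), 13--51.

\bibitem{GM} I. Guerra and M. Musso, Cluster of vortex helices in the incompressible three-dimensional Euler equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 547--592.

\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem{KS} D. Kinderlehrer and J. Spruck, The shape and smoothness of stable plasma configurations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 131--148.

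\bibitem{No} J. Norbury, Steady planar vortex pairs in an ideal fluid, \emph{Comm. Pure Appl. Math.} 28 (1975), 679--700.

\bibitem{SV} D. Smets and J. Van Schaftingen, Desingularization of vortices for the Euler equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 869--925.

\bibitem{Wi} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
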